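\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\rk}{\medskip\noindent{\sc Remark.} }

\begin{document}

\title[Designs with a long block]{Pairwise balanced designs with a long block and clique partitions of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the minimum number of blocks in a pairwise balanced design on $v$ points with a block of size $k$, for $\epsilon v\le k<v/2$ and all $v$ sufficiently large in terms of $\epsilon$. Equivalently, we find the clique partition number of $K_v\setminus K_k$. This settles the problem of Stanton and Kalbfleisch for large designs with a block of linear size.

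We also show that these graphs are extremal in a problem of Erd\H{o}s, who asked how many cliques may be needed to partition a graph with a given number of edges exceeding $n^2/4$. We find the best asymptotic bound which is concave in the edge density. It is attained on infinitely many intervals of densities, and is within a factor $8/7$ of the truth at every density.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Designs with a long block}

A \emph{pairwise balanced design} is a set of points, together with a family of subsets called \emph{blocks}, each of size at least two, such that any two points lie in exactly one block. A \emph{clique partition} of a graph $G$ is a family of cliques containing each edge exactly once. The least size of such a family is written $\cp(G)$.

For $2\le k<v$, let $g(v,k)$ be the least number of blocks in a design on $v$ points which has a block $W$ of size $k$. The other blocks form an incomplete design with hole $W$, so
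$$g(v,k)=1+\cp(K_v\setminus K_k).$$
The study of this function goes back to Woodall \cite{Woodall} and to Stanton and Kalbfleisch \cite{SK}. Let $P$ be the set of points outside $W$, and put $p=v-k$. The basic estimate is the following.

\begin{prop}[Stinson, \cite{Stinson}]\label{stinson}
For every positive integer $t$, a design on $v$ points with a block $W$ of size $k$ has at least
$$S:=\frac{p(2tk-p+1)}{t(t+1)}$$
other blocks. Equality holds if and only if each of them meets $W$ and has $t$ or $t+1$ points in $P$.
\end{prop}

\begin{proof}
The blocks through a point of $W$, other than $W$, partition $P$. For each integer $s$,
\begin{equation}\label{tangent}
\binom s2\ge ts-\binom{t+1}2,
\end{equation}
with equality only for $s\in\{t,t+1\}$. If the $k$ partitions have $N$ parts in all, then summing over the parts gives $\binom p2\ge tkp-\binom{t+1}2N$.
\end{proof}

The best choice of $t$ is given by
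$$v-1=tk+a,\qquad 0\le a<k,$$
and we use this notation through Section~\ref{congruence}. The case $t=1$ is classical; see Pullman and Donald \cite{PD}. Rees \cite{Rees1} sharpened Proposition~\ref{stinson} by taking account of the residue of $p$. The case $t=2$ was treated by Rees and Stinson \cite{RS}, using resolvable designs with block sizes two and three; see also \cite{Rees2}. For $t\ge3$, exact values have to our knowledge been available only for special families, such as those coming from the resolvable designs of \cite{RCW}. At the other end, Erd\H{o}s, Faudree and Ordman \cite{EFO} showed that $g(v,k)\sim k^2$ when $k$ is of order $v^c$, $\frac12<c<1$.

For $j\in\{t,t+1\}$, let $e_j$ be the least nonnegative residue of $p$ modulo $j$, and put
$$R_j=k\Big\lfloor\frac pj\Big\rfloor+\frac{ke_j(j+1)-p(v-1-jk)}{j(j-1)+2e_j}.$$
These are lower bounds of the kind found by Rees. Our first main result is that no further obstruction occurs.

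\begin{thm}\label{main}
For each $\epsilon>0$ there is $v_0$ such that
$$g(v,k)=1+\big\lceil\max\{S,R_t,R_{t+1}\}\big\rceil$$
whenever $v\ge v_0$ and $\epsilon v\le k<v/2$.
\end{thm}

In the designs we construct, every block other than $W$ has at most $t+3$ points. So the answer is the same if $W$ is required to be the longest block. For all but a bounded number of values of $a$, the formula simplifies.

\begin{cor}\label{generic}
In Theorem~\ref{main}, if $t+1\le a\le k-t-2$, then $g(v,k)=1+\lceil S\rceil$.
\end{cor}

\subsection{Dense graphs}

Erd\H{o}s, Goodman and P\'osa \cite{EGP} proved that $\cp(G)\le n^2/4$ for every graph of order $n$. Erd\H{o}s \cite{Erdos} asked how this bound improves when $G$ has more than $n^2/4$ edges; see \cite[Problem 1017]{Bloom}. Lov\'asz \cite{Lovasz} had treated the version in which the cliques may overlap. For partitions, Gy\H{o}ri and Keszegh \cite{GK} settled the $K_4$-free case. Bounds for general graphs can be read off from theorems on edge-disjoint cliques of one fixed size, such as those in \cite{BW,Gyori}.

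Let $f(n,m)$ be the largest value of $\cp(G)$ among graphs with $n$ vertices and $\binom n2-m$ edges. The normalized form of Stinson's bound is
$$\psi(x)=\frac{(1-x)\big((2t+1)x-1\big)}{t(t+1)},\qquad t=\lfloor 1/x\rfloor,\quad 0<x\le\tfrac12 .$$
Put $\psi(0)=0$. Let $\Psi$ be the least concave function on $[0,\frac12]$ whose graph lies on or above the points
\begin{equation}\label{points}
(x^2,\psi(x)),\quad 0\le x\le\tfrac12,\qquad\text{and}\qquad(\tfrac12,\tfrac14).
\end{equation}
These points come from $K_n\setminus K_{xn}$ and from $K_{n/2,n/2}$.

\begin{thm}\label{dense}
Fix $0<\delta\le\frac12$ and let $m=(\delta/2+o(1))n^2$. Then
$$\max\{\delta/2,\ \psi(\sqrt\delta)\}-o(1)\le \frac{f(n,m)}{n^2}\le\Psi(\delta)+o(1),$$
where the term $\psi(\sqrt\delta)$ is omitted for $\delta>\frac14$.
\end{thm}

By the lower bound, no smaller concave function can replace $\Psi$. The next result shows how close the two bounds are.

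\begin{cor}\label{estimates}
Let $\delta_t=\big((2t+1)/(2t^2+2t+1)\big)^2$.
\begin{itemize}
\item[(i)] If $\delta\le\delta_2=25/169$, then
$$\delta(1-\sqrt\delta)\le\psi(\sqrt\delta)\le\Psi(\delta)\le2(1-\sqrt\delta)(1-\sqrt{1-\delta}).$$
In particular, $f(n,m)=(\delta-\delta^{3/2}+O(\delta^2)+o(1))n^2$.
\item[(ii)] For every $t\ge2$, there is an open interval containing $\delta_t$ on which $f(n,m)=(\psi(\sqrt\delta)+o(1))n^2$.
\item[(iii)] For every $\delta$, the bounds in Theorem~\ref{dense} differ by a factor less than $8/7$.
\end{itemize}
\end{cor}

Two limitations should be stated. Theorem~\ref{main} does not cover $k=o(v)$. Also, we do not determine the exact asymptotics of $f$ at every density: a gap remains between the intervals in (ii), and above the last of them.

\subsection{Outline}

The starting point is a construction of Dukes and Lamken \cite{DL}. To approach the largest possible hole, they extend a class-uniformly resolvable design in which one block size dominates and a few blocks of other sizes take care of the congruences. They obtain it by bundling cliques of several sizes into one disconnected graph.

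We use the first of these ideas for Theorem~\ref{main}. To reach an exact optimum, the class type has to depend on $v$ and to vary slightly between classes, and for this we call on a theorem of Keevash. We use the bundling idea for Theorem~\ref{dense}, where it turns fractional clique partitions into integral ones. The fractional problem is then reduced by symmetrization, following Motzkin and Straus \cite{MS} and, in the setting of clique decompositions, Balogh, He, Krueger, Nguyen and Wigal \cite{BHKNW}. The new step there is the solution of the resulting extremal problem, Lemma~\ref{weights}.

Section~\ref{background} collects the results we quote. Section~\ref{counting} gives the lower bound in Theorem~\ref{main}. The resolvable designs are built in Section~\ref{resolvable}, and the proof is finished in Section~\ref{congruence}. Section~\ref{erdos}, which is independent of Sections~\ref{counting}--\ref{congruence}, treats dense graphs.

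\section{Background}\label{background}

Let $\Gamma$ be a graph on $P\cup W$ in which $W$ is independent. Call $\Gamma$ \emph{$(\zeta,h)$-typical with densities $\rho,\theta$} if, for every set $U$ of at most $h$ vertices,
\begin{itemize}
\item $U$ has $(1\pm\zeta)\rho^{|U\cap P|}\theta^{|U\cap W|}|P|$ common neighbours in $P$; and
\item when $U\subseteq P$, it has $(1\pm\zeta)\theta^{|U|}|W|$ common neighbours in $W$.
\end{itemize}
The following is a case of \cite[Theorem 7.8]{Keevash}, in the form stated in \cite[Theorem 3.6]{GJKKO}.

\begin{thm}[Keevash]\label{keevash}
Given $j\ge2$ and $d>0$, there are $h,\zeta,n_0$ with the following property. Let $n\ge n_0$ and $dn\le|P|,|W|\le n$, and let $\Gamma$ be $(\zeta,h)$-typical with both densities at least $d$. Suppose that every vertex of $W$ has degree divisible by $j$, and that every vertex of $P$ has exactly $j-1$ times as many neighbours in $P$ as in $W$. Then $\Gamma$ decomposes into copies of $K_{j+1}$, each having one vertex in $W$.
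\end{thm}

A \emph{fractional $F$-packing} of $G$ puts nonnegative weights on the copies of $F$ in $G$ so that each edge carries total weight at most $1$.

\begin{thm}[Haxell and R\"odl, \cite{HR}]\label{haxell}
Fix a graph $F$. If a graph of order $n$ has a fractional $F$-packing of total weight $\nu$, then it has $\nu-o(n^2)$ edge-disjoint copies of $F$.
\end{thm}

Finally, we need a way to choose a random set of fixed size. The construction is known in survey sampling \cite{LM}.

\begin{lemma}\label{sample}
Let $\pi$ be a vector with entries in $[0,1]$ and with integer sum $j\ge1$. There are a random set $T$ of $j$ indices and a positive semidefinite matrix $N$ such that $N\one=\pi$, $N_{ii}=\pi_i^2$, and
$$\Pr(i\in T)=\pi_i,\qquad \Pr(i,l\in T)=\pi_i\pi_l-N_{il}\quad(i\ne l).$$
\end{lemma}

\begin{proof}
By Horn's theorem \cite{Horn}, there is a real orthogonal projection $K$ of rank $j$ with diagonal $\pi$. The determinantal measure of $K$ is a distribution on $j$-sets $T$ for which $\Pr(U\subseteq T)$ is the principal minor of $K$ on $U$; see \cite{Lyons}. Put $N_{il}=K_{il}^2$. This matrix is positive semidefinite by the Schur product theorem, and $N\one=\pi$ because $K^2=K$.
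\end{proof}

\section{The lower bound}\label{counting}

For an integer $x$ with $1\le x\le p$, let $\mu(x)$ be the least number of pairs lying within parts, over all partitions of $P$ into $x$ parts. The minimum is attained by an \emph{equitable} partition, one whose part sizes differ by at most one. By (\ref{tangent}),
$$\mu(x)=\max_{j\ge1}\Big(jp-\binom{j+1}2x\Big).$$
Extend $\mu$ linearly between consecutive integers. The result is convex and strictly decreasing on $[1,p]$. Define $\xi$ by $k\mu(\xi)=\binom p2$.

\begin{prop}\label{lower}
We have $g(v,k)\ge1+\lceil k\xi\rceil$.
\end{prop}

\begin{proof}
Suppose the partitions of $P$ given by the points of $W$ have $x_1,\dots,x_k$ parts, and put $N=\sum x_i$. Then $\binom p2\ge\sum\mu(x_i)\ge k\mu(N/k)$, so $N\ge k\xi$.
\end{proof}

\begin{lemma}\label{formula}
If $t\ge2$ and $p\ge(t+1)^2$, then $\lfloor p/(t+1)\rfloor\le\xi\le\lceil p/t\rceil$ and $k\xi=\max\{S,R_t,R_{t+1}\}$.
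\end{lemma}

\begin{proof}
An equitable partition into $\lceil p/t\rceil$ parts has no part larger than $t$, so $\mu(\lceil p/t\rceil)\le p(t-1)/2$. Similarly, $\mu(\lfloor p/(t+1)\rfloor)\ge pt/2$. As $(t-1)k\le p-1<tk$, the range for $\xi$ follows.

For $j\in\{t,t+1\}$, write $p=jx_j+e_j$. The equitable partition into $x_j$ parts has $e_j$ parts of size $j+1$, and the one into $x_j+1$ parts has $j-e_j$ parts of size $j-1$. All other parts have size $j$. Hence
\begin{equation}\label{ends}
2\mu(x_j)=p(j-1)+e_j(j+1),\qquad 2\mu(x_j+1)=(j-1)(p-j+e_j).
\end{equation}
Let $\ell_j$ be the line agreeing with $\mu$ on $[x_j,x_j+1]$; its slope is $-\binom j2-e_j$. On $[x_{t+1}+1,x_t]$, the function $\mu$ agrees with $\ell_0(x)=tp-\binom{t+1}2x$.

By convexity, $\mu=\max\{\ell_0,\ell_t,\ell_{t+1}\}$ on $[x_{t+1},x_t+1]$, an interval containing $\xi$. These three lines are decreasing, and the solutions $N$ of $k\ell(N/k)=\binom p2$ are respectively $S$, $R_t$ and $R_{t+1}$.
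\end{proof}

\section{Resolvable designs}\label{resolvable}

A \emph{partial resolution} on $P$ is a family of nonempty subsets, again called blocks, each assigned to one of $k$ \emph{classes}, such that
\begin{itemize}
\item blocks in the same class are disjoint; and
\item no two points lie together in more than one block.
\end{itemize}
Two points are \emph{joined} if they lie in a common block. We have a \emph{resolution} if every class covers $P$ and every two points are joined. A partial resolution is \emph{$C$-bounded} if every block has at most $C$ points, every point is in at most $C$ blocks, and every class has at most $C$ blocks. Implied constants in this section depend only on $C$, unless indicated otherwise.

\subsection{A sparse block size}

We first add a small number of blocks with prescribed replication numbers.

\begin{lemma}\label{sparse}
For each $C$ there is $\eta>0$ such that the following holds for large $p$. Let $\cA$ be a $C$-bounded partial resolution and let $1\le j\le C$. Suppose nonnegative integers $b(i)$ and $r(x)$ are given for the classes $i$ and points $x$, with
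$$\sum_x r(x)=j\sum_i b(i)=N\le\eta p^2\qquad\text{and}\qquad b(i),\,r(x)\le CN/p .$$
Then $\cA$ can be extended by $b(i)$ blocks of size $j$ in each class $i$, so that each point $x$ is in exactly $r(x)$ new blocks.
\end{lemma}

\begin{proof}
Assume $N>0$, and regard each new block as $j$ empty slots. List the points, writing $x$ consecutively $r(x)$ times, and deal the list to the $N/j$ new blocks in rotation. Since $r(x)\le N/j$, no block receives a point twice.

Call a slot of a block $B$, holding $x$, \emph{bad} if $x$ lies in another block of the same class, or if a pair $\{x,y\}\subseteq B$ lies in another block. Suppose there is a bad slot, and let $i$ be its class. We look for a slot holding a point $x'$, in a new block $B'$ of class $i'$, such that
\begin{itemize}
\item class $i$ does not cover $x'$, and class $i'$ does not cover $x$; and
\item $x'$ is joined to no point of $B$, and $x$ is joined to no point of $B'$.
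\end{itemize}
Each class covers $O(\eta p+1)$ points. Each point is covered by $O(\eta p+1)$ classes and is joined to $O(\eta p+1)$ points. Moreover, each point and each class accounts for $O(N/p)$ slots. So the conditions exclude $O(\eta+1/p)N$ slots, and a suitable slot exists when $\eta$ is small and $p$ is large.

Exchange $x$ and $x'$ in these two slots. The pairs and point-class incidences so created are distinct, and none was present before. Hence neither slot is now bad, and no other slot has become bad. Repeating this removes all bad slots.
\end{proof}

\subsection{Two consecutive block sizes}

The next result is the existence theorem we need for designs whose classes have almost the same type.

\begin{prop}\label{complete}
Fix $C$ and $2\le t<C$. Let $p$ be large, let $p/C\le k\le Cp$, and let $\cA$ be a $C$-bounded partial resolution. For $j\in\{t,t+1\}$, suppose nonnegative integers $b_j(i)$ and $r_j(x)$ satisfy the following.
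\begin{itemize}
\item[(a)] Class $i$ leaves exactly $tb_t(i)+(t+1)b_{t+1}(i)$ points uncovered.
\item[(b)] Point $x$ is missed by exactly $r_t(x)+r_{t+1}(x)$ classes, and exactly $(t-1)r_t(x)+tr_{t+1}(x)$ other points are not joined to $x$.
\item[(c)] $\sum_xr_j(x)=j\sum_ib_j(i)=:N_j$, and either $N_j=0$ or $N_j\ge p/C$.
\item[(d)] Any two values of $b_j$, and any two values of $r_j$, differ by at most $C$.
\end{itemize}
Then $\cA$ extends to a resolution by adding $b_j(i)$ blocks of size $j$ to each class $i$, for $j=t,t+1$.
\end{prop}

\begin{proof}
Identify the classes with a set $W$. Let $\Gamma$ be the graph on $P\cup W$ whose edges are the pairs of points not yet joined and the pairs $xi$ for which class $i$ misses $x$. Adding a block of size $j$ to a class amounts to removing from $\Gamma$ a copy of $K_{j+1}$ with one vertex in $W$. Let $\eta>0$ be sufficiently small in terms of $C$.

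\medskip
\noindent\emph{Case 1: $N_j\le\eta p^2$ for some $j\in\{t,t+1\}$.}
By (c) and (d), the numbers $b_j(i)$ and $r_j(x)$ are $O(N_j/p)$. Add the blocks of size $j$ using Lemma~\ref{sparse}, with a larger constant in place of $C$. This removes $O(\eta p)$ edges at each vertex of $\Gamma$. For small $\eta$, what remains is as typical as Theorem~\ref{keevash} requires, with both densities equal to $1$.

Let $j'$ be the other block size. By (a) and (b), class $i$ now has degree $j'b_{j'}(i)$, and point $x$ has $r_{j'}(x)$ neighbours in $W$ and $(j'-1)r_{j'}(x)$ in $P$. Theorem~\ref{keevash} supplies the blocks of size $j'$.

\medskip
\noindent\emph{Case 2: $N_t,N_{t+1}>\eta p^2$.}
Here implied constants may also depend on $\eta$. Put $\theta_j=N_j/(pk)$ and $\rho_j=(j-1)N_j/p^2$. These four numbers are bounded away from zero. By (b), both $\theta_t+\theta_{t+1}$ and $\rho_t+\rho_{t+1}$ equal $1-O(1/p)$.

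Colour the edges of $\Gamma$ independently, red with probability $\rho_{t+1}$ inside $P$ and $\theta_{t+1}$ between $P$ and $W$, and blue otherwise. Our targets for the red degrees are $(t+1)b_{t+1}(i)$ at class $i$, and, at point $x$, degree $r_{t+1}(x)$ into $W$ and $tr_{t+1}(x)$ into $P$. By (d), the targets are within $O(1)$ of the expected values. By Chernoff's inequality, we may fix a colouring in which the red degrees are within $p^{0.6}$ of their targets, and every common neighbourhood of a bounded set, in any prescribed colours, is within $p^{0.6}$ of its expected size.

We correct the degrees separately in $\Gamma[P]$ and in the bipartite part. If the red degree of a vertex minus its target is $z$, give that vertex $|z|$ tokens with the sign of $z$. In $\Gamma[P]$ the targets have sum $t(t+1)\sum b_{t+1}(i)$, which is even, so the tokens can be paired. In the bipartite part, the targets have the same sum on both sides. There the tokens can be paired so that each pair has either opposite signs on one side or equal signs on opposite sides.

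Join each pair by an alternating path whose end edge is red at a positive token and blue at a negative one. Use length two for opposite signs and length three for equal signs, allowing a triangle when the ends coincide. There are $O(p^{1.6})$ paths. Choose them one at a time, edge-disjoint, avoiding as interior vertices those which have already been interior $p^{0.8}$ times. Each interior vertex has $\Omega(p)$ candidates, of which $O(p^{0.8})$ are excluded, so this succeeds.

Interchange the colours along the paths. All targets are now met, and only $O(p^{0.8})$ edges at each vertex have changed colour, so both colour classes are still typical. The red graph satisfies the degree conditions of Theorem~\ref{keevash} with $j=t+1$. By (a) and (b), the blue graph satisfies them with $j=t$. The two decompositions give the required blocks.
\end{proof}

\section{Arbitrary congruence classes}\label{congruence}

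It remains to choose the class types. Implied constants now depend on $\epsilon$. Note that $2\le t\le1/\epsilon$ and $\epsilon p\le k<p$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $N=\lceil k\xi\rceil$. By Proposition~\ref{lower} and Lemma~\ref{formula}, it is enough to construct a resolution on $P$ with $k$ classes and $N$ blocks. Indeed, we can then add a new point to all the blocks of each class, and take the $k$ new points as one further block.

Write $N=x_1+\dots+x_k$ with each $x_i\in\{\lfloor N/k\rfloor,\lceil N/k\rceil\}$. Give class $i$ the part sizes of an equitable partition of $P$ into $x_i$ parts. By Lemma~\ref{formula}, $\lfloor p/(t+1)\rfloor\le x_i\le\lceil p/t\rceil$. So all but $O(1)$ parts in each class have size $t$ or $t+1$, and the number of parts of any given size varies by $O(1)$ between classes. The parts account for
$$k\mu(N/k)=\binom p2-\sigma$$
pairs, where $0\le\sigma=O(1)$ because the slopes of $\mu$ are bounded in this range.

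Choose $s\in\{t,t+1\}$ such that the first class has $\Omega(p)$ parts of size $s$. Then every class does, and so all part sizes belong to $\{s-1,s,s+1\}$. In the first class, replace $2\sigma$ parts of size $s$ by $\sigma$ parts of size $s-1$ and $\sigma$ of size $s+1$. There are still $N$ parts, and they now account for exactly $\binom p2$ pairs.

Let $N_j$ be $j$ times the total number of parts of size $j$. We have $\sum N_j=pk$ and $\sum(j-1)N_j=p(p-1)$, whence
$$N_{s+1}-N_{s-1}=p\big(p-1-(s-1)k\big).$$
Define
$$(s',s'',c)=\begin{cases}(t+1,\ t-1,\ a)&\text{if }s=t,\\ (t,\ t+2,\ k-a)&\text{if }s=t+1.\end{cases}$$
Then $\{s,s'\}=\{t,t+1\}$, each class has $O(1)$ parts of size $s''$, and
\begin{equation}\label{balance}
N_{s'}=N_{s''}+cp,\qquad c\ge0 .
\end{equation}

We place the blocks of size $s''$ first. Choose integers $r_{s''}(x)\in\{\lfloor N_{s''}/p\rfloor,\lceil N_{s''}/p\rceil\}$ with sum $N_{s''}$, and arrange that $x$ lies in $r_{s''}(x)$ of these blocks. If $N_{s''}\le p$, we simply take the blocks to be disjoint. Otherwise $p<N_{s''}=O(p)$, and Lemma~\ref{sparse} applies to the empty partial resolution. Either way, we obtain an $O(1)$-bounded partial resolution $\cA$.

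Now put
$$r_{s'}(x)=r_{s''}(x)+c,\qquad r_s(x)=k-r_{s'}(x)-r_{s''}(x).$$
By (\ref{balance}), these have sums $N_{s'}$ and $N_s$. Each varies by at most $2$, and $r_s(x)\ge0$ because its average is $\Omega(p)$. Also,
$$\sum_j(j-1)r_j(x)=(s-1)k+r_{s+1}(x)-r_{s-1}(x)=p-1.$$
With $b_j(i)$ the number of parts of size $j$ in class $i$, this verifies all hypotheses of Proposition~\ref{complete} except the lower bound on $N_{s'}$ in (c).

If $c\ge1$, then $N_{s'}\ge p$. If $c=0$, then $s=t$ and $a=0$, and there are two possibilities. When $t\nmid p$, every class has a part of size other than $t$, so $2N_{s'}=N_{s'}+N_{s''}\ge k$. When $t\mid p$, we have $\xi=p/t$ and $\sigma=0$, so all parts have size $t$ and $N_{s'}=0$. In every case Proposition~\ref{complete} gives the resolution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic}]
Since $p>(t-1)k$, the hypotheses give $pa>ke_t(t+1)$ and $p(k-a)>kt^2$. By (\ref{ends}), these imply
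$$k\mu(\lfloor p/t\rfloor)\le\binom p2\le k\mu(\lceil p/(t+1)\rceil).$$
So $\xi$ lies in the interval on which $\mu=\ell_0$, and $k\xi=S$.
\end{proof}

Resolvable designs with two consecutive block sizes and a prescribed number of classes are the \emph{restricted resolvable designs} of Rees \cite{Rees2}. Theorem~\ref{main} and the case of equality in Proposition~\ref{stinson} decide their existence for large orders.

\begin{cor}
Fix $t\ge2$, let $p$ be large, and suppose $(t-1)k\le p-1<tk$. There is a resolvable design on $p$ points with $k$ classes and block sizes in $\{t,t+1\}$ if and only if $S$ is an integer and $S\ge\max\{R_t,R_{t+1}\}$, where $v=p+k$.
\end{cor}

\section{Dense graphs}\label{erdos}

\subsection{Fractional partitions}

A \emph{fractional clique partition} puts nonnegative weights on the cliques of order at least two, so that each edge carries total weight exactly $1$. Let $\cp^*(G)$ be the least possible total weight. Statements like the next one appear in \cite{BHKNW}; we derive it from Theorem~\ref{haxell} by bundling.

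\begin{lemma}\label{round}
For graphs $G$ of order $n$, we have $\cp(G)\le\cp^*(G)+o(n^2)$.
\end{lemma}

\begin{proof}
Fix a large integer $s$ and put $\eta=s^{-4}$. In an optimal fractional partition, replace each clique of order greater than $s$ by all its subcliques of order $s$, with equal weights chosen to keep the load on each edge. The total weight rises by at most $\binom n2/\binom s2$.

Let $y_j$ be the weight now on cliques of order $j$, and put $n_j=\lfloor y_j/(\eta n^2)\rfloor$. Let $F$ be the disjoint union of $n_j$ copies of $K_j$ for $2\le j\le s$. For given $s$, there are finitely many possibilities for $F$. If $F$ is empty, then $G$ has at most $s^3\eta n^2$ edges, and the estimate below is trivial.

For each $j$, choose $n_j$ cliques of order $j$ independently, with probabilities proportional to their weights. The cliques through any vertex have total weight at most $n$, so the chosen cliques are disjoint with probability $1-o(1)$. Give each disjoint outcome weight $\eta n^2$ times its probability. Since $\eta n^2n_j\le y_j$, this is a fractional $F$-packing. By Theorem~\ref{haxell}, $G$ has $\eta n^2-o(n^2)$ edge-disjoint copies of $F$, and we keep at most $\eta n^2$ of them.

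These copies consist of at most $\sum y_j$ cliques, and they miss at most $s^3\eta n^2+o(n^2)$ edges. Taking the missed edges singly, we get $\cp(G)\le\cp^*(G)+O(n^2/s)+o(n^2)$.
\end{proof}

\subsection{An inequality for weighted cliques}

For $\lam\ge0$, put
$$H(\lam)=\max\Big\{\frac{1-\lam}4,\ \max_{0\le z\le1/2}\Big(\psi(z)-\frac{\lam z^2}2\Big)\Big\}.$$
Thus $\delta\mapsto H(\lam)+\lam\delta/2$ is the supporting line of $\Psi$ with slope $\lam/2$.

\begin{lemma}\label{weights}
Let $\lam\ge0$, let $M=(w_{il})$ be a real symmetric matrix with diagonal entries $-\lam$, and let $\mathbf x=(x_i)$ have positive entries with sum $1$. Suppose that
\begin{itemize}
\item[(a)] $M\mathbf x=\kappa\one$;
\item[(b)] $\mathbf u^{\top}M\mathbf u\le0$ whenever the entries of $\mathbf u$ sum to zero; and
\item[(c)] $w(T):=\sum_{i<l,\ i,l\in T}w_{il}\le1$ for every set $T$ of indices.
\end{itemize}
Then $\kappa\le2H(\lam)$.
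\end{lemma}

\begin{proof}
Suppose that $\kappa>2H(\lam)$. Then $\kappa>0$, so there are at least two indices, and $\kappa>(1-\lam)/2$. Taking $z=\frac38,\frac3{10},\frac15$ in the definition of $H$ gives
\begin{equation}\label{three}
\kappa>\frac1{24}+\frac9{64}(1-\lam),\qquad\kappa>\frac{77}{600}-\frac{9\lam}{100},\qquad\kappa>\frac8{125}-\frac\lam{25}.
\end{equation}
Order the indices so that $x_1\ge x_2\ge\cdots$, and write $x=x_1$, $y=x_2$.

\medskip
\noindent\emph{Step 1: $x+y<\frac12$.}
Multiply the inequality $w(\{1,2,i\})\le1$ by $x_i$, and sum over $i\ge3$. Using (a) for the first two rows, we obtain
$$2\kappa+\lam(x+y)\le(1-x-y)+w_{12}(2x+2y-1).$$
If $x+y\ge\frac12$, then $w_{12}\le1$ gives $2\kappa\le(1-\lam)(x+y)$. This is impossible, since $\kappa>\max\{0,(1-\lam)/2\}$.

\medskip
\noindent\emph{Step 2: two sampling inequalities.}
Put $L=\kappa+\lam$, $r=x/(1-x)$ and $q=(1-x)/y$. For $i\ge2$, let $u_i=x_i/(1-x)$. These numbers sum to $1$, and the largest is $1/q$. From (a),
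$$A:=\sum_{i\ge2}u_iw_{1i}=\kappa+Lr,\qquad B:=-\sum_{i,l\ge2}u_iu_lw_{il}=Lr^2-\kappa,$$
where the second sum includes the diagonal terms. We claim that
\begin{equation}\label{fixed}
jA-\binom j2B\le1\qquad\text{for all integers }1\le j\le q.
\end{equation}

Apply Lemma~\ref{sample} with $\pi_i=ju_i$ for $i\ge2$. As $N_{ii}=\pi_i^2$,
$$\mathbb E\,w(\{1\}\cup T)=jA-\frac{j^2}2B-\frac12\sum_{i,l\ge2}N_{il}w_{il}.$$
The matrix $N-(N\one)(N\one)^{\top}/(\one^{\top}N\one)$ has entries $N_{il}-ju_iu_l$. It is positive semidefinite by the Cauchy--Schwarz inequality, and it annihilates $\one$. So it is a sum of matrices $\mathbf u\mathbf u^\top$ with $\mathbf u\perp\one$, and (b) gives $\sum N_{il}w_{il}\le-jB$. The expectation is therefore at least $jA-\binom j2B$, and (c) yields (\ref{fixed}).

Next, form $T$ by including each $i\ge2$ independently with probability $qu_i$. Then
$$1\ge\mathbb E\,w(\{1\}\cup T)=qA-\frac{q^2}2B+\frac\lam2\sum_{i\ge2}(qu_i)^2\ge qA-\frac{q^2}2B+\frac\lam2 .$$
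Substituting for $A$ and $B$, this becomes
\begin{equation}\label{poisson}
\kappa(q+1)^2+2(\lam-1)\le L(qr-1)^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: the main case.}
Let $t=\lfloor1/x\rfloor$, so that $t\ge2$ and $t-1\le1/r<t$. Suppose $q\ge t+1$. Add the inequalities (\ref{fixed}) for $j=t$ and $j=t+1$, with the nonnegative multipliers $(t-1/r)/t$ and $(1/r-t+1)/(t+1)$. The result is
$$A-\frac B{2r}\le\frac{2t-1/r}{t(t+1)}.$$
Multiplying by $2x(1-x)$ gives $\kappa+\lam x^2\le2\psi(x)$, contrary to $\kappa>2H(\lam)$.

\medskip
\noindent\emph{Step 4: the remaining cases.}
Now $j:=\lfloor q\rfloor\le t$. By Step 1, $y<\frac14$ and $1-x>\frac12+y$, so $q>3$. We also have $qr=x/y\ge1$ and $r\le1/(j-1)$.

Suppose $j\ge4$. Then $0\le qr-1<2/(j-1)\le\frac23$ and $q+1\ge5$, so (\ref{poisson}) gives $221\kappa+14\lam\le18$. This contradicts the first bound in (\ref{three}) when $\lam\le1$, and the third when $\lam>1$.

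So $j=3$, $3<q<4$ and $r\le\frac12$. If $\lam\le1$, then (\ref{poisson}) with $qr-1\le q/2-1$ gives
$$\kappa\Big(\frac{3q^2}4+3q\Big)\le2(1-\lam)+\Big(\frac q2-1\Big)^2.$$
On $[3,4]$, the factor $3q^2/4+3q$ is at least $63/4$ and at least $24(q/2-1)^2$. As $\frac9{64}\cdot\frac{63}4>2$, this contradicts the first bound in (\ref{three}).

Finally, let $\lam>1$. Multiply (\ref{poisson}) by $25/(q+1)^2\ge1$. Since $0\le(qr-1)/(q+1)\le(4r-1)/5$, we get
$$25\kappa+2(\lam-1)\le L(4r-1)^2.$$
The left side exceeds $\frac{16}{25}L$: this says $24.36\kappa+1.36\lam>2$, which follows from the second bound in (\ref{three}) for $\lam\le\frac54$ and from the third for $\lam\ge\frac54$. Hence $\frac9{20}<r\le\frac12$, and so $3r(1-r)>0.7425$. Now (\ref{fixed}) with $j=3$, followed by the second bound in (\ref{three}), gives
$$1\ge6\kappa+3Lr(1-r)>6.7425\,\kappa+0.7425\,\lam>0.865+0.135\,\lam>1.$$
This contradiction completes the proof.
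\end{proof}

\rk
The bound (\ref{fixed}) says that sampling without replacement does at least as well as sampling with replacement. Comparisons of this kind are familiar in statistics; see Gabler \cite{Gabler}.

\subsection{The extremal function}

\begin{proof}[Proof of Theorem~\ref{dense}]
We begin with the lower bound. Deleting an edge lowers $\cp$ by at most one. So it suffices to exhibit graphs with at most $m$, and at least $m-o(n^2)$, missing edges. For $\delta\le\frac14$, take $K_n\setminus K_k$ with $k\sim\sqrt\delta\,n$ and apply Proposition~\ref{stinson}. For any $\delta$, remove from $K_n$ the edges inside two disjoint sets of size $k\sim\sqrt{\delta/2}\,n$. No clique contains two of the $k^2$ edges between these sets, so $\cp\ge(\delta/2-o(1))n^2$.

For the upper bound, let $G$ have $m$ missing edges and fix $\lam\ge0$. By linear programming duality, there are real weights on the edges of $G$, with sum $\cp^*(G)$, such that every clique has weight at most $1$. Form a symmetric matrix from these weights, with the entry $-\lam$ on the diagonal and at all nonadjacent pairs. Let $\kappa$ be the maximum of its quadratic form over probability vectors. The uniform vector shows that
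$$2\cp^*(G)-\lam(2m+n)\le\kappa n^2.$$

Choose a maximizer $\mathbf x$ with smallest support. If two vertices of the support were nonadjacent, the form would be linear as mass is moved from one to the other, and we could shrink the support. So the support is a clique. Restricted to it, our matrix satisfies (c) of Lemma~\ref{weights}, while (a) and (b) are the first- and second-order conditions for a maximum. Therefore $\kappa\le2H(\lam)$, and Lemma~\ref{round} gives
$$\cp(G)\le\lam m+(H(\lam)+o(1))n^2 .$$
The function $\Psi$ is concave, and it is nondecreasing because $\psi\le\frac18$. So we may choose $\lam\ge0$ with $H(\lam)+\lam\delta/2=\Psi(\delta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{estimates}]
With $t=\lfloor1/x\rfloor$, we have
$$(2t+1)x-1-t(t+1)x^2=(1-tx)\big((t+1)x-1\big)\ge0,$$
so $\psi(x)\ge x^2(1-x)$. Put $\chi(\delta)=2(1-\sqrt\delta)(1-\sqrt{1-\delta})$. Writing $x=2u/(u^2+1)$ with $u>1$, and $\tau=2t+1$, we find
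$$\chi(x^2)-\psi(x)=\frac{4(1-x)(\tau-u)^2}{(u^2+1)(\tau^2-1)}.$$
Thus $\psi(\sqrt\delta)\le\chi(\delta)$ on $(0,\frac14]$, with equality exactly at the points $\delta_t$. Moreover, on this interval,
$$\frac{\chi''(\delta)}2=\frac{1-\sqrt{1-\delta}}{4\delta^{3/2}}-\frac1{2\sqrt{\delta(1-\delta)}}+\frac{1-\sqrt\delta}{4(1-\delta)^{3/2}}<0,$$
because each positive term is at most $1/(4\sqrt\delta)$.

The tangent to $\chi$ at $\delta_2$ is $\ell(\delta)=\frac1{39}+\frac7{15}\delta$, and $\ell(\frac12)>\frac14$. So the function equal to $\chi$ on $[0,\delta_2]$ and to $\ell$ on $[\delta_2,\frac12]$ is concave and lies above the points (\ref{points}). It is therefore at least $\Psi$, which proves (i).

The tangent to $\chi$ at $\delta_t$ lies strictly above every point in (\ref{points}) other than its point of contact. Near $\delta_t$, the function $\psi(\sqrt\delta)$ is smooth and concave. By compactness, its tangents at all points close enough to $\delta_t$ also lie on or above the points (\ref{points}). Hence $\Psi(\delta)=\psi(\sqrt\delta)$ near $\delta_t$, which proves (ii).

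For (iii), the ratio of the bounds on $(0,\delta_2]$ is at most $2/(1+\sqrt{1-\delta})\le26/25$, by (i). On $[\frac14,\frac12]$ it is at most $2\ell(\delta)/\delta\le8\ell(\frac14)=74/65<8/7$. On $[\delta_2,\frac14]$, the function $\frac{74}{65}\psi(\sqrt\delta)-\ell(\delta)$ is concave and is nonnegative at both ends, so the ratio is again at most $74/65$.
\end{proof}

\end{document}
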